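# Exact Boundary Spectra of One-Dimensional Electrons with Interactions of Arbitrary Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spinful Tomonaga-Luttinger model on a half-line is solved for a nonlocal interaction, including the mode mixing caused by the boundary. We obtain the electron Green's function at all distances and times. At the boundary, the spectral density is fixed at every energy by the phase velocity of the bulk plasmon. For short-range forces the known exponents and crossover function are recovered, but the amplitude exceeds the usual diagonal approximation by a universal factor $e^{\alpha_B}$. For the unscreened Coulomb force we find the low-energy spectral density with vanishing relative error. For $V\sim|x|^{-\lambda}$ with $\lambda<1$, the boundary multiplies the running exponent by $1+\lambda$ instead of 2, and the crossover to the bulk occurs at $\omega\sim V(r)$. The solution also covers photoemission from the end face of a crystal of chains.

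---

Tunneling into a one-dimensional metal is suppressed more strongly at its end than in its interior, and this difference has become a standard test of Luttinger liquid theory [1]. It has been measured in carbon nanotubes and atomic gold chains [2], and it bears on photoemission from quasi-one-dimensional organic conductors [3]. The electrons in such systems repel each other by a Coulomb force that is often poorly screened. One would therefore like to know what a boundary does when the interaction is not local.

For a local interaction the answer is known [4–6]. Eggert, Johannesson and Mattsson [5] showed that the local spectral density $N(\omega,r)$, at a distance $r$ from an open end, crosses over from the bulk exponent to a boundary exponent $\alpha_B$ when $\omega$ falls below $v/r$. They also noted that long-range forces might be needed to account fully for the data of Ref. [3]. Their calculation has since been extended to finite temperature and size and compared with lattice models [7].

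A nonlocal potential $V(x-y)$ is harder, because the boundary then couples bosons of different wave numbers. Fabrizio and Gogolin showed that these couplings leave the exponents unchanged if the range is finite (Appendix C of Ref. [6]; see also [8]). The results known to us for the full energy dependence, and for Coulomb forces, either concern a wire without an end or omit these couplings [9]. Omitting them amounts to replacing $V(x-y)$ by $V(x-y)+V(x+y)$, and we call this the *mirror model*.

Here we keep the couplings and solve the problem exactly. The Green's function is given by Eq. (13), and at the boundary it reduces to the simple law (16). From these we derive two-sided bounds on the spectral density at all energies, and the crossover to the bulk for both short-range and long-range forces.

We consider spin-1/2 electrons on $x>0$ at zero temperature and set $\hbar=v_F=1$. As in Ref. [5], the dispersion is linear and only forward scattering is retained. With the smooth charge density $\sqrt{2/\pi}\,\partial_x\phi_c$, the bosonized Hamiltonian is

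$$
H=\frac12\sum_{\nu=c,s}\int_0^\infty\!dx\,\big[\Pi_\nu^2+(\partial_x\phi_\nu)^2\big]+\frac1\pi\int_0^\infty\!\!\int_0^\infty\!dx\,dy\;V(x-y)\,\partial_x\phi_c\,\partial_y\phi_c , \tag{1}
$$

with $\phi_\nu(0)=0$. The spin sector is free. Any other spin sector would just contribute its own factor to the Green's function.

Let $\tilde V$ be the Fourier transform of $V$, and put $U(q)=2\tilde V(q)/\pi$. The phase velocity of the bulk plasmon, its energy, and the ratio of its group and phase velocities are

$$
v(q)=\sqrt{1+U(q)},\qquad E(q)=q\,v(q),\qquad z(q)=\frac{d\ln E}{d\ln q}. \tag{2}
$$

The Luttinger parameter is $K=1/v(0^+)$, which is called $K_c^2$ in Ref. [5]. It vanishes for long-range forces.

We assume that $U$ is positive, nonincreasing, integrable and continuously differentiable on $q>0$, that $q^2U'(q)$ is bounded, and that $z(q)\ge m$ for some $m>0$. It follows that $z\le1$ and that $qU(q)$ is bounded and vanishes at $0$ and $\infty$. Below, $M$ denotes constants that depend only on $V$.

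These conditions hold, at any strength, for $V_0e^{-|x|/d}$, for $V_0(1+|x|/d)^{-\lambda}$ with $\lambda>0$, and for the Coulomb potential $e^2(1-e^{-|x|/d})/|x|$. Indeed, each is a positive superposition of exponentials, which gives $0\le-qU'\le2U$ and hence $z\ge1/(1+U)$. In addition $z(0^+)=1$, except that $z(0^+)=(1+\lambda)/2$ for $\lambda<1$.

The potential energy of the charge sector is $\frac12(\phi,A\phi)$, where

$$
(\phi,A\phi)=\int_{-\infty}^\infty\frac{dk}{2\pi}\,E(|k|)^2\,|\hat\phi(ik)|^2,\qquad \hat\phi(\xi)=\int_0^\infty\!dx\,e^{-\xi x}\phi(x). \tag{3}
$$

Thus $A$ is a Wiener-Hopf operator. The eigenfunction formula (7) below was proved by Kwaśnicki for a class of symbols arising in probability theory, and it has antecedents in Rosenblum's work on Toeplitz operators [10]. We give a short derivation, since our assumptions are different and we need bounds that are uniform in $q$.

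For a positive function $f$ and $\mathrm{Re}\,\xi>0$, define

$$
O[f](\xi)=\exp\Big\{\frac1\pi\int_0^\infty\!dk\,\frac{\xi\,\ln f(k)}{\xi^2+k^2}\Big\}. \tag{4}
$$

This function is analytic, has no zeros, and is multiplicative in $f$. Since $\ln|O[f]|^2$ is the Poisson integral of $\ln f(|k|)$, we have $|O[f](ik)|^2=f(|k|)$, and inequalities between functions $f$ carry over to $|O[f]|$. In particular $O[k^2+p^2]=\xi+p$.

Take $\zeta<0$ and $F_\zeta=O[E^2-\zeta]$. Then $|F_\zeta|$ is comparable to $|1+\xi|$, and $(\phi,(A-\zeta)\phi)$ is the squared Hardy norm of $F_\zeta\hat\phi$. The map $\phi\mapsto F_\zeta\hat\phi$ therefore identifies the fields with $\phi,\phi'\in L^2$ and $\phi(0)=0$ with the Hardy space of the right half-plane. That space has the reproducing kernel $1/(\xi+\eta)$. For $e_\xi(x)=e^{-\xi x}$ and $\xi,\eta>0$ we thus obtain

$$
\big(e_\eta,(A-\zeta)^{-1}e_\xi\big)=\frac1{(\xi+\eta)F_\zeta(\xi)F_\zeta(\eta)} . \tag{5}
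$$

Both sides continue analytically to $\zeta\notin[0,\infty)$.

To reach the spectrum, introduce

$$
h_q(k)=\frac{E(qk)^2/E(q)^2-1}{k^2-1},\qquad H_q=O[h_q]. \tag{6}
$$

Since $E(k)^2-E(q)^2=v(q)^2(k^2-q^2)h_q(k/q)$, the limit $\zeta\to E(q)^2+i0$ gives $F_\zeta(\xi)\to v(q)(\xi-iq)H_q(\xi/q)$, locally uniformly in $q>0$. We insert this in Stone's formula, using $d\zeta=2qzv^2dq$ and

$$
\mathrm{Im}\frac1{(\xi-iq)(\eta-iq)}=\frac{q(\xi+\eta)}{(\xi^2+q^2)(\eta^2+q^2)} .
$$

The $e_\xi$ span a dense set, and $A$ has no zero mode by Eq. (3). Hence the spectral measure of $A$ is $\frac2\pi S_q(qx)S_q(qy)\,dq$, with eigenvalue $E(q)^2$, where $S_q$ is the function whose Laplace transform is

$$
\hat S_q(\xi)=\frac{\sqrt{z(q)}}{(1+\xi^2)\,H_q(\xi)} . \tag{7}
$$

Because $h_q(0)=1$, we have $H_q(0^+)=1$ and $\hat S_q(0^+)=\sqrt{z(q)}$. The integral of $S_q$ from $X$ to $\infty$, taken with a convergence factor, is therefore

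$$
C_q(X)=\sqrt{z(q)}-\int_0^X S_q(Y)\,dY . \tag{8}
$$

In the mirror model, $S_q$ and $C_q$ are replaced by $\sin X$ and $\cos X$.

We need two estimates on these functions. Since $m\le z\le1$, the ratio $E(qk)/E(q)$ lies between $k$ and $k^m$. The mean value theorem then gives

$$
m(1+k^2)^{m-1}\le h_q(k)\le1,\qquad 1\le|H_q(\xi)|^{-1}\le m^{-1/2}|1+\xi|^{1-m}. \tag{9}
$$

So $\hat S_q(\xi)$ and $\hat S_q(\xi)/\xi$ are absolutely integrable on vertical lines. Inverting them on the line $\mathrm{Re}\,\xi=1/X$, we find for all $q$ and $X$

$$
|S_q(X)|\le M\ln(1+X^m),\qquad \big|C_q(X)-\sqrt{z(q)}\big|\le M\ln(1+X^{1+m}). \tag{10}
$$

The second estimate concerns $q\ge1$. The derivative of $k^2U(k)$ is bounded, so

$$
\big|v(q)^2h_q(k/q)-1\big|=\Big|\frac{k^2U(k)-q^2U(q)}{k^2-q^2}\Big|\le\frac Mq .
$$

Also $v^2h_q\ge m$, because it is an average of $dE^2/dk^2=zv^2$. Hence $|\ln h_q|\le M/q$, and Eq. (4) gives $|\ln H_q(\xi)|\le (M/q)\ln(2|\xi|/\mathrm{Re}\,\xi)$. We now use $|H_q^{-1}-1|\le|H_q^{-1}\ln H_q|$, Eq. (9) and $z=1+O(1/q)$, and invert on $\mathrm{Re}\,\xi=1/(1+X)$. The result is

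$$
\big|C_q(X)+iS_q(X)-e^{iX}\big|\le \frac Mq\ln^2(2+X),\qquad q\ge1. \tag{11}
$$

We can now construct the electron. The right-moving field with spin $\pm$ is

$$
\psi(x)\propto\exp\big\{i\sqrt{\pi/2}\,[\theta_c+\phi_c\pm(\theta_s+\phi_s)]\big\},\qquad \theta_\nu(x)=\int_x^\infty\Pi_\nu\,dy .
$$

The upper limit is defined by $\theta_\nu(x)=(e_\xi,\Pi_\nu)-\int_0^x\Pi_\nu\,dy$ with $\xi\to0$. This limit passes under the integrals below, because $\hat S_q(\xi)$ is uniformly bounded for real $\xi>0$ by Eq. (9). In terms of plasmon operators $b_q$ of energy $E(q)$,

$$
\theta_c+\phi_c=\int_0^\infty\!\frac{dq}{\sqrt\pi}\big[-if_q(x)b_q+{\rm h.c.}\big],\qquad f_q(x)=\frac{v(q)\,C_q(qx)+iS_q(qx)}{\sqrt{q\,v(q)}} . \tag{12}
$$

We fix the normalization of $\psi$ as usual, by dividing by the free correlator before removing the ultraviolet cutoff. The Gaussian average then gives

$$
\begin{aligned}
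\langle\psi^\dagger(x,t)\psi(y,0)\rangle&=\frac{e^{(\Phi-\Phi_0)/2}}{2\pi i\,(t-x+y-i0)},\\
\Phi&=\int_0^\infty\!dq\,\Big[f_q(x)f_q^*(y)e^{-iE(q)t}-\tfrac12|f_q(x)|^2-\tfrac12|f_q(y)|^2\Big].
\end{aligned} \tag{13}
$$

Here $\Phi_0$ is the same integral with $f_q=e^{iqx}/\sqrt q$ and $E=q$. The difference converges at small $q$ by Eq. (10), and at large $q$ by Eq. (11); both ends also use the integrability of $U$. Left-movers are included by setting $f_q(-x)=f_q^*(x)$. The full Green's function is then the four-term combination in Eq. (7) of Ref. [5].

The quantity of physical interest is the local spectral density. Like Ref. [5], we study its part that does not oscillate as $e^{\pm2ik_Fr}$. We call this part $N(\omega,r)$ and normalize it to one for free electrons. It is even in $\omega$. Setting $x=y=r$ and $t=-i\tau$ in Eq. (13), and changing variables to $\epsilon=E(q)$, we obtain

$$
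\mathcal G(\tau,r)\equiv\int_0^\infty\!d\omega\,e^{-\omega\tau}N(\omega,r)=\frac1\tau\exp\Big\{-\!\int_0^\infty\!\frac{d\epsilon}\epsilon\,\alpha(\epsilon,r)\,(1-e^{-\epsilon\tau})\Big\}, \tag{14}
$$

$$
\alpha(\epsilon,r)=\frac{v\,C_q(qr)^2+S_q(qr)^2/v}{2z}-\frac12 . \tag{15}
$$

A constant $\alpha$ would give $N\propto\omega^\alpha$, so $\alpha(\epsilon,r)$ is a running exponent. For the infinite wire, $C_q^2$ and $S_q^2$ are replaced by $1/2$, and $\alpha_{\rm bulk}=(v+1/v)/4z-1/2$.

At the boundary $S_q=0$ and $C_q^2=z$, so the group velocity cancels:

$$
\boxed{\;\alpha(\epsilon,0)=\frac12\Big[\frac{\epsilon}{q(\epsilon)}-1\Big]=\frac{v-1}2\;} \tag{16}
$$

Here $q(\epsilon)$ is the wave number of the bulk plasmon with energy $\epsilon$. The low-energy relation $\alpha_B=(1/K-1)/2$ of Ref. [5] thus holds *at every energy*, provided $1/K$ is read as the phase velocity. The mirror model gives $(v/z-1)/2$ instead.

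This law has a form that needs neither repulsion nor a monotonic dispersion. Suppose only that $U$ is integrable, that $qU$ is bounded, and that $1+U$ is bounded below by a positive constant. Equation (5) still holds, and for $\xi\to0$ it gives

$$
\big(e_\xi,A(A+p^2)^{-1}e_\xi\big)=\frac{1-p^2/F_{-p^2}(\xi)^2}{2\xi}\;\longrightarrow\;\frac1\pi\int_0^\infty\frac{dk}{k^2}\ln\Big(1+\frac{E(k)^2}{p^2}\Big).
$$

At $r=0$ the charge sector enters only through $\theta_c(0)=\lim\,(e_\xi,\Pi_c)$. The same limit therefore equals $\frac2\pi\int d\epsilon\,[1+2\alpha(\epsilon,0)]/(\epsilon^2+p^2)$. We write the logarithm as $\int_0^E2\epsilon\,d\epsilon/(\epsilon^2+p^2)$ and use the uniqueness and continuity theorems for Stieltjes transforms. This yields

$$
\alpha(\epsilon,0)=\frac12\Big[\epsilon\int_{E(k)>\epsilon}\frac{dk}{k^2}-1\Big], \tag{17}
$$

which reduces to Eq. (16) when $E$ is increasing. From here on we return to our original assumptions and write $\alpha(\epsilon)=\alpha(\epsilon,0)$.

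A sum rule provides an independent check. By Eq. (14), the missing spectral weight $\int_0^\infty(1-N)\,d\omega$ equals $\int\alpha\,d\epsilon$. It should be the interaction energy $V(0)/2$ of the injected point charge. Integrating Eq. (16) by parts indeed gives

$$
\frac12\int(v-1)\,d(qv)=\frac14\int_0^\infty U\,dq=\frac{V(0)}2 ,
$$

the same value as in the bulk. The mirror model gives twice this.

The error of the mirror model can be found exactly. Since $(v/z-v)\,d\epsilon/\epsilon=-dv$, another integration by parts gives

$$
\frac{\mathcal G(\tau,0)}{\mathcal G_{\rm mirror}(\tau,0)}=\exp\Big\{\tau\int_0^\infty\!d\epsilon\,\alpha(\epsilon)\,e^{-\epsilon\tau}\Big\}. \tag{18}
$$

For $K>0$ this ratio tends to $e^{\alpha_B}$ as $\tau\to\infty$, whatever the shape of the potential. For $K=0$ it diverges.

We next pass from $\mathcal G$ to the spectral density. Since $\alpha>0$, the product $\tau\mathcal G(\tau,0)$ is the Laplace transform of the sum $\Sigma$ of the points of a Poisson process with intensity $\alpha(\epsilon)\,d\epsilon/\epsilon$. This is the familiar picture of independent boson emission [11]. Hence $N(\omega,0)={\rm Prob}(\Sigma\le\omega)$, and in particular $N(\omega,0)$ is nondecreasing.

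For $\Sigma\le\omega$ there must be no point above $\omega$. Put $a=\alpha(\omega)$. Because $\alpha$ is nonincreasing, the points below $\omega$ split into two independent processes, with intensities $a\,d\epsilon/\epsilon$ and $[\alpha(\epsilon)-a]\,d\epsilon/\epsilon$. Call their sums $\Sigma_1$ and $\Sigma_2$. The Laplace transform of $\Sigma_1$ is

$$
(e^\gamma\omega\tau)^{-a}\exp\Big(-a\int_\omega^\infty e^{-\epsilon\tau}\frac{d\epsilon}\epsilon\Big),
$$

where $\gamma$ is Euler's constant. The last factor does not affect values below $\omega$. For $y\le\omega$ we therefore have the Dickman law ${\rm Prob}(\Sigma_1\le y)=(y/\omega)^ae^{-\gamma a}/\Gamma(1+a)$. It follows that $N(\omega,0)=N_*(\omega)\,\langle(1-\Sigma_2/\omega)_+^a\rangle$, with

$$
N_*(\omega)=\frac{e^{-\gamma a}}{\Gamma(1+a)}\,e^{-\int_\omega^\infty\alpha\,d\epsilon/\epsilon}
=\frac{e^{(1-\gamma)a}}{\sqrt{1+2a}\;\Gamma(1+a)}\exp\Big\{-\frac12\int_{q(\omega)}^\infty\frac{dk}k\,[v(k)-1]\Big\}. \tag{19}
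$$

The second form uses $d\epsilon/\epsilon=dk/k+dv/v$. Finally, $1-(1-y)_+^a\le\min\{1,(1+a)y\}$, and the right side is subadditive in $y$. Summing it over the points of $\Sigma_2$ and averaging, we obtain at all energies

$$
1-\delta(\omega)\le\frac{N(\omega,0)}{N_*(\omega)}\le1,\qquad \delta(\omega)=\int_0^1\frac{dy}y\,\min\{1,(1+a)y\}\,[\alpha(y\omega)-a]. \tag{20}
$$

As a first example, take any potential with $K>0$. Then $\alpha(\omega)\to\alpha_B$ and $\delta\to0$, so Eq. (19) is asymptotically exact. It has the exponent of Ref. [5] and also supplies the amplitude. The mirror spectral density is nondecreasing too, so Karamata's Tauberian theorem [12] turns Eq. (18) into $N/N_{\rm mirror}\to e^{\alpha_B}$. For $K=1/2$, the value used in Ref. [5], the correction is a factor $\sqrt e$.

As a second example, take the Coulomb potential given above. Then $U=g\ln[1+(qd)^{-2}]$, with $g=2e^2/\pi$. Since $-qU'\le2g$, we have

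$$
\alpha(y\omega)-a\le\frac{g}{2mv}\ln\frac1y,
$$

where now $v=\omega/q(\omega)=1+2a$. Thus $\delta=O(v^{-1}\ln^2v)$, which vanishes as $\omega\to0$. In Eq. (19) we substitute $dk/k=-(1+k^2d^2)\,v\,dv/g$, with $k^2d^2=1/(e^{(v^2-1)/g}-1)$. This gives

$$
\begin{aligned}
N(\omega,0)&=c_g\,\frac{e^{(1-\gamma)a}}{\sqrt v\;\Gamma(1+a)}\exp\Big(-\frac{v^3}{6g}+\frac{v^2}{4g}\Big)\Big[1+O\Big(\frac{\ln^2v}v\Big)\Big],\\
\ln c_g&=-\frac1{12g}-\frac1{2g}\int_1^\infty\frac{u(u-1)\,du}{e^{(u^2-1)/g}-1}.
\end{aligned} \tag{21}
$$

Because $v^2\simeq2g\ln(1/\omega d)$, the leading term has the familiar form $\exp[-{\rm const}\cdot\ln^{3/2}(1/\omega d)]$ [9]. Equation (21) determines all the remaining factors, several of which diverge or vanish as $\omega\to0$. The mirror model does not reproduce them, since the logarithm of the ratio (18) grows as $\sqrt{(g/2)\ln\tau}$.

For a slower tail, the mirror model fails already at leading order. Let $U\simeq bq^{\lambda-1}$ at small $q$, with $0<\lambda<1$ and $z\to(1+\lambda)/2$. Then

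$$
\alpha(\epsilon)\simeq\tfrac12b^{1/(1+\lambda)}\epsilon^{-\mu},\qquad \mu=\frac{1-\lambda}{1+\lambda},
$$

and $-\ln\mathcal G\simeq B_0\tau^\mu$ with $B_0=b^{1/(1+\lambda)}\Gamma(1-\mu)/2\mu$. For a distribution function such as $N$, de Bruijn's theorem [12] states that this is equivalent to $-\ln N\simeq\sup_\tau(B_0\tau^\mu-\omega\tau)$. The supremum is

$$
(1-\mu)\,B_0^{1/(1-\mu)}(\mu/\omega)^{(1-\lambda)/2\lambda}.
$$

The same argument applies in the bulk, where $\alpha_{\rm bulk}\simeq v/4z$. At low energy we conclude that

$$
\frac{\alpha(\epsilon)}{\alpha_{\rm bulk}(\epsilon)}\to1+\lambda,\qquad \frac{\ln N(\omega,0)}{\ln N_{\rm bulk}(\omega)}\to(1+\lambda)^{(1+\lambda)/2\lambda}. \tag{22}
$$

The mirror model has 2 in place of the base $1+\lambda$ in both limits.

We now move away from the end. Put $\beta(\epsilon,r)=\alpha(\epsilon,r)-\alpha(\epsilon)$. For $\epsilon r\le1$, Eq. (10) together with $vq=\epsilon$ and $q\le\epsilon$ gives

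$$
|\beta|\le M\big[v(qr)^{1+m}+(qr)^{2m}\big]\le M(\epsilon r)^{2m}.
$$

For $q\ge1$, Eq. (11) gives $|\beta|\le Mq^{-1}\ln^4(2+qr)$. Hence $\beta/\epsilon$ is integrable, and $R(r)=\exp(-\int_0^\infty\beta\,d\epsilon/\epsilon)$ is finite and positive. Equation (14) becomes

$$
\mathcal G(\tau,r)=R(r)\,\mathcal G(\tau,0)\exp\int_0^\infty\frac{d\epsilon}\epsilon\,\beta(\epsilon,r)\,e^{-\epsilon\tau}.
$$

Expanding the exponential and inverting term by term,

$$
N(\omega,r)=R(r)\sum_{n\ge0}\frac1{n!}\int_{\epsilon_1+\dots+\epsilon_n\le\omega}\;\prod_{i=1}^n\frac{\beta(\epsilon_i,r)\,d\epsilon_i}{\epsilon_i}\;N\Big(\omega-\sum_i\epsilon_i,\,0\Big). \tag{23}
$$

Since $N(\omega,0)$ is nondecreasing, the terms with $n\ge1$ are bounded relative to the first by $\exp(\int_0^\omega|\beta|\,d\epsilon/\epsilon)-1$. Therefore

$$
\Big|\frac{N(\omega,r)}{R(r)N(\omega,0)}-1\Big|\le M(\omega r)^{2m}\qquad\text{for }\omega r\le1. \tag{24}
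$$

The conclusion of Ref. [5], that the boundary controls the lowest energies at every distance, thus holds for all our potentials. This includes those for which no power law exists.

To find the crossover, assume that $z(q)\to z_0$ as $q\to0$. Then $h_q(k)\to(k^{2z_0}-1)/(k^2-1)$. By Eq. (9) and dominated convergence, $S_q$ and $C_q$ tend to functions $S$ and $C$ that depend only on $z_0$. For $z_0=1$ they are $\sin X$ and $\cos X$. For $z_0<1$, $S$ is the eigenfunction of the fractional Laplacian $(-\partial_x^2)^{z_0}$ on the half-line. It equals $\sin[X+(1-z_0)\pi/4]$ minus a decaying, completely monotone term [10].

Let $v_r=v(1/r)$, and take $r\to\infty$ at fixed $T=v_r\tau/r$. With $X=qr$, the last expression for $\mathcal G(\tau,r)$ gives

$$
\frac1{v_r}\ln\frac{\mathcal G(\tau,r)}{R(r)\mathcal G(\tau,0)}\;\longrightarrow\;\frac12\int_0^\infty\frac{dX}X\Big[X^{z_0-1}\big(C(X)^2-z_0\big)+K^2S(X)^2\Big]e^{-TX^{z_0}}. \tag{25}
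$$

Here we used that $K>0$ forces $z_0=1$. The convergence is dominated, by Eq. (10) and the bounds $v(X/r)/v_r\le\max\{1,X^{m-1}\}$ and $E(X/r)\tau\ge T\min\{X,X^m\}$.

For $z_0=1$ the integral is elementary, and

$$
\ln\frac{\mathcal G(\tau,r)}{R(r)\mathcal G(\tau,0)}\simeq-\frac{v_r-1/v_r}8\,\ln\Big(1+\frac{4r^2}{v_r^2\tau^2}\Big). \tag{26}
$$

For $K>0$ this is the boundary factor in Eq. (8) of Ref. [5], now derived for nonlocal potentials. The same limit can be taken term by term in Eq. (23), because $N(y\omega,0)/N(\omega,0)\to y^{\alpha_B}$. The crossover function of $N$ itself is therefore also that of Ref. [5]. For the Coulomb potential, Eq. (26) holds with the running velocity $v_r\simeq\sqrt{2g\ln(r/d)}$.

For $\lambda<1$ the crossover function is different, and so is its energy scale. In the same limit, Eq. (14) gives

$$
-\frac{\ln\mathcal G(\tau,r)}{v_r}\;\longrightarrow\;B(T)=\frac12\int_0^\infty\!dX\,X^{z_0-2}\,C(X)^2\big(1-e^{-TX^{z_0}}\big). \tag{27}
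$$

The term $vC_q^2$ with $q\le1$ produces this limit by dominated convergence, since there $v\le Mq^{z_0-1}$, and $z_0>1/2$. All other terms in $\ln\mathcal G$ are $O(\ln^4r)$ by Eqs. (10) and (11), whereas $v_r\simeq\sqrt b\,r^{(1-\lambda)/2}$.

The usual large-deviation argument [13] converts Eq. (27) into a statement about the integrated weight $W=\int_0^\omega N(\omega',r)\,d\omega'$. Put $\omega=\Omega\,v_r^2/r\simeq\Omega\,b\,r^{-\lambda}$. The inequality $W\le e^{\omega\tau}\mathcal G$ gives

$$
-v_r^{-1}\ln W\ge B(T)-\Omega T-o(1).
$$

Conversely, $B$ is smooth and strictly concave. Equation (27) at neighboring values of $T$ therefore implies that the normalized weight $e^{-\omega'\tau}N/\mathcal G$ concentrates at $\omega'r/v_r^2=B'(T)$. Whenever $B'(T)<\Omega$, this yields

$$
-v_r^{-1}\ln W\le B(T)-TB'(T)+o(1).
$$

Optimizing both bounds over $T$, we find

$$
-\ln\int_0^\omega\!d\omega'\,N(\omega',r)\simeq\sqrt b\;r^{(1-\lambda)/2}\,\sup_{T>0}\big[B(T)-\Omega T\big],\qquad \Omega=\frac{\omega r^\lambda}b . \tag{28}
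$$

Small $\Omega$ probes $C(0)^2=z_0$ and gives the boundary behavior. Large $\Omega$ probes the mean value $1/2$ of $C^2$ and gives the bulk behavior. The crossover thus occurs at $\omega\sim V(r)$, which exceeds the plasmon energy $E(1/r)$ by the diverging factor $v_r$.

These results apply directly to tunneling and photoemission. Differentiating Eq. (14) with respect to $\tau$ gives the standard integral equation [11]

$$
\omega N(\omega,0)=\int_0^\omega\!d\epsilon\,[1+\alpha(\epsilon)]\,N(\omega-\epsilon,0).
$$

A spectrum measured at the end of a wire therefore determines $\alpha(\epsilon)$. By Eq. (16) it then gives the plasmon dispersion itself, $q(\epsilon)=\epsilon/[1+2\alpha(\epsilon)]$.

Reference [5] also proposed photoemission from the crystal face on which the chains end. Consider a lattice of identical chains, coupled by the Coulomb force and ending on a plane perpendicular to them. A transverse Fourier transform separates the charge sector into independent copies of Eq. (1), one for each $q_\perp$. An electron on one chain couples equally to all of them, so $\alpha$ is the average of Eq. (17) over the transverse Brillouin zone. The corresponding average for the bulk was used in Ref. [14].

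For $U=\omega_p^2/(q^2+q_\perp^2)$, where $\omega_p$ is the plasma frequency, solving $\epsilon=qv$ for $v$ gives

$$
\alpha(\epsilon)=\frac12\left\langle\left[\frac{\Delta+\sqrt{\Delta^2+4q_\perp^2\epsilon^2}}{2q_\perp^2}\right]^{1/2}-1\right\rangle_{q_\perp},\qquad \Delta=\omega_p^2+q_\perp^2-\epsilon^2 . \tag{29}
$$

The average is finite at $\epsilon=0$, because $1/q_\perp$ is integrable in two dimensions. It is also nonincreasing in $\epsilon$, so Eq. (20) and the first form of Eq. (19) apply.

For $q_\perp\ll\omega_p$ and $\epsilon<\omega_p$, a mode enters Eq. (29) with the weight $v\simeq\sqrt{\omega_p^2-\epsilon^2}/q_\perp$. In the bulk and in the mirror model the weight is instead proportional to $v/z\simeq\omega_p^2/(q_\perp\sqrt{\omega_p^2-\epsilon^2})$, which rises toward the plasma energy. This plasmon peak in the running exponent is absent at the end face.

To summarize, we have solved the forward-scattering model with an open end and a nonlocal interaction without neglecting the mode mixing. The boundary exponent of the local theory becomes an exact law at all energies, set by the plasmon phase velocity. The mixing changes the amplitude for short-range forces, supplies a diverging factor for the Coulomb force, and changes the leading asymptotics and the crossover function for slower tails. Band curvature and backscattering lie outside the model, as does the interaction between two pieces of a broken wire.

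---

[1] F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).

[2] M. Bockrath *et al.*, Nature **397**, 598 (1999); C. Blumenstein *et al.*, Nature Phys. **7**, 776 (2011).

[3] B. Dardel *et al.*, Europhys. Lett. **24**, 687 (1993).

[4] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[5] S. Eggert, H. Johannesson, and A. Mattsson, Phys. Rev. Lett. **76**, 1505 (1996), cond-mat/9511046.

[6] M. Fabrizio and A. O. Gogolin, Phys. Rev. B **51**, 17827 (1995).

[7] A. E. Mattsson, S. Eggert, and H. Johannesson, Phys. Rev. B **56**, 15615 (1997); D. Schuricht, S. Andergassen, and V. Meden, arXiv:1111.7174.

[8] V. Meden *et al.*, Eur. Phys. J. B **16**, 631 (2000); S. Grap and V. Meden, arXiv:0909.2095. These papers also discuss the scattering terms that are not quadratic in the bosons.

[9] N. Nagaosa and A. Furusaki, J. Phys. Soc. Jpn. **63**, 413 (1994); D. W. Wang, A. J. Millis, and S. Das Sarma, Phys. Rev. B **64**, 193307 (2001); D. Vu, A. Iucci, and S. Das Sarma, arXiv:1912.10379.

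[10] M. Kwaśnicki, Studia Math. **206**, 211 (2011), arXiv:1006.0524, Theorem 1.1. The value $\hat S_q(0^+)$ enters the first-passage formula of that paper. See also M. Rosenblum, Amer. J. Math. **87**, 709 (1965).

[11] P. Minnhagen, Phys. Lett. A **56**, 327 (1976); G.-L. Ingold and Yu. V. Nazarov, in *Single Charge Tunneling*, edited by H. Grabert and M. H. Devoret (Plenum, New York, 1992).

[12] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Sec. 1.7 and Theorem 4.12.9.

[13] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, New York, 1998), Sec. 2.3.

[14] P. Kopietz, V. Meden, and K. Schönhammer, Phys. Rev. Lett. **74**, 2997 (1995).
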